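# Two parabolas over $\mathbb F_3$ and the bipartite Ramsey number $b_4(2)=19$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, computer-free proof that $b_4(2)=19$. The difficult half is a four-colouring of $K_{18,18}$ with no monochromatic quadrilateral, previously obtained with SAT solvers. We define such a colouring by one formula and verify it by intersecting parabolas over $\mathbb F_3$.

## 1. Background and contribution

Let $b_k(2)$ be the least $n$ such that every $k$-colouring of the edges of $K_{n,n}$ contains a monochromatic $C_4$. The headline result of Dybizbański, Dzido and Radziszowski [1] is the following.

**Theorem 1.** $b_4(2)=19$.

**Previous proofs.** The upper bound is a standard count of pairs, in the manner of Kővári, Sós and Turán [2]. The difficulty lies in colouring $K_{18,18}$. Even $K_{17,17}$ was for some time an open challenge, arising from the work of Fenner, Gasarch, Glover and Purewal [3].

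- Steinbach and Posthoff [4] found a colouring by SAT solving under an imposed symmetry of order four.
- The authors of [1] independently found one by heuristics and SAT solving. Their proof displays an $18\times18$ table, which must then be checked.
- Liu, Chew and Heule [5] later found another by SAT solving with shift patterns.

Every earlier proof that I know rests on such a computer-generated array. I have not been able to search the literature, and references not listed in [1] are cited from memory.

**What is new.** Section 2 replaces both the array and its inspection by an algebraic argument. The colouring comes from a partition of the nine points of $\mathbb F_3^2$. All four colour classes are isomorphic by construction, and three short cases show that one of them is $C_4$-free. No external result is used.

I take the idea of permuting the colours cyclically from [4]. The sizes $1,3,2,3$ of the parts were suggested by the quarters of the table in [1]. Using parabolas to avoid repeated differences goes back to Erdős and Turán [6]. I do not claim that the colouring is non-isomorphic to the known ones.

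Sections 2 and 3 form the complete proof of Theorem 1. Section 4 is a supplement that also recovers the general Zarankiewicz formulas and Ramsey bounds of [1].

## 2. A four-colouring of $K_{18,18}$

### The parabolas

Let $V=\mathbb F_3^2$ and
$$P=\{(x,\,x^2+1):x\in\mathbb F_3\}.$$
Each vertical line contains exactly one point of $P$. We also need the following fact.

> $(*)$ If $u\ne w$, then $u+P$ and $w+P$ share at most one point, and they share none if $w-u$ is vertical. The same holds for $u-P$ and $w-P$.

Indeed, for $(\alpha,\beta)\neq(0,0)$, the common points of $P$ and $(\alpha,\beta)+P$ are given by $2\alpha x=\alpha^2+\beta$. This equation has one solution if $\alpha\ne0$ and none if $\alpha=0$. Negation gives the statement for $-P$.

Since $x^2+1$ never vanishes in $\mathbb F_3$, the parabolas $y=\pm(x^2+1)$ partition the six points off the $x$-axis. Hence $V$ is partitioned by
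$$S_0=\{(0,0)\},\qquad S_1=P,\qquad S_2=\{(1,0),(-1,0)\},\qquad S_3=-P.$$

### The colouring

Take the vertex set $\mathbb Z_4\times V$, viewed as four layers of nine vertices. Join every vertex in an even layer to every vertex in an odd layer. This graph is $K_{18,18}$, and each edge can be written uniquely as $\{(j,u),(j+1,v)\}$.

For $u=(x,y)$ write $\bar u=(y,x)$. The colouring rule is
$$\boxed{\ \{(j,u),(j+1,v)\}\text{ has colour } j-i\in\mathbb Z_4,\ \text{ where } v-\bar u\in S_i.\ }$$

### There is no monochromatic $C_4$

The graph automorphism $(j,u)\mapsto(j+1,u)$ adds $1$ to every colour. It therefore suffices to consider colour $0$, in which
$$(j,u)\sim(j+1,v)\iff v-\bar u\in S_j .$$

Give the vertices $(1,v)$ and $(3,v)$ the *label* $\bar v$, and put $\varepsilon=(0,1)$. Taking $j=0,1,2,3$ in turn gives these neighbourhoods.

| Vertex | Labels of its neighbours in layer 1 | Labels of its neighbours in layer 3 |
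|:-:|:-:|:-:|
| $(0,u)$ | $\{u\}$ | $u+P$ |
| $(2,u)$ | $u-P$ | $\{u+\varepsilon,\ u-\varepsilon\}$ |

We must show that two distinct vertices in the even layers have at most one common neighbour.

1. **$(0,u)$ and $(0,w)$.** They have none in layer 1, and at most one in layer 3 by $(*)$.

2. **$(2,u)$ and $(2,w)$.** If $w-u$ is not vertical, they have none in layer 3, and at most one in layer 1 by $(*)$. If $w-u$ is vertical, they have none in layer 1 by $(*)$. They then have just one in layer 3, labelled by the third point of the line through $u$ and $w$.

3. **$(0,u)$ and $(2,w)$.** The only candidates have label $u$ in layer 1, or label $w+\varepsilon$ or $w-\varepsilon$ in layer 3. These are common neighbours precisely when, respectively,
$$w-u,\qquad w-u+\varepsilon,\qquad w-u-\varepsilon$$
lies in $P$. These three points form a vertical line, so exactly one of them lies in $P$.

Thus no colour contains a $C_4$, and $b_4(2)\ge19$.

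## 3. The upper bound

We use the classical pair count [2], in the form due to Roman [7]. Consider a $C_4$-free bipartite graph with $e$ edges and sides $L,R$ of sizes $m,n$. Write $d_v$ for the degree of $v$. Each pair in $L$ has at most one common neighbour, so $\sum_{v\in R}d_v(d_v-1)\le m(m-1)$. A product of two consecutive integers is nonnegative, so for every integer $t$,
$$0\le\sum_{v\in R}(d_v-t)(d_v-t-1)\le m(m-1)-2te+t(t+1)n. \tag{1}$$

For $m=n=19$ and $t=4$ this gives $8e\le722$, so $e\le90$. Four $C_4$-free colour classes can therefore cover at most $360$ of the $361$ edges of $K_{19,19}$. Hence $b_4(2)\le19$, and Theorem 1 is proved. $\blacksquare$

## 4. Supplement: the general bounds

Let $z(n)$ be the maximum number of edges in a $C_4$-free subgraph of $K_{n,n}$. The next statement combines Theorems 3 and 4 of [1]; see also Damásdi, Héger and Szőnyi [8]. The strategy here is that of [1]. The simplification is that one identity replaces three parallel calculations, and the two small values quoted there are proved directly.

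**Theorem 2.** *Let $k\ge1$ and $0\le h\le3$ be integers. Put $t=k+1-h$, $n=k^2+t$ and $c=(h-1)(h-2)/2$. Then*
$$z(n)\le k^3+2kt+c,$$
*with equality if $k$ is a prime power or $k=1$.*

**Proof.** For $h=0$, apply (1) with $m=n$ and with $k$ in place of $t$. This gives $e\le(k+1)n$, as required. The other cases with $k=1$ are the trivial values $z(2)=3$, $z(1)=1$ and $z(0)=0$.

Now let $k\ge2$ and $h\ge1$. Put $m=kt+c+1$, so that $t\ge0$ and $1\le m\le n$. A counterexample has at least $kn+m$ edges. Choose $m$ vertices of largest degree on its left side. Their degrees sum to at least $(k+1)m$. Otherwise one of them, and hence every unchosen left vertex, has degree at most $k$, leaving fewer than $(k+1)m+k(n-m)=kn+m$ edges.

Apply (1) to the subgraph on the chosen vertices and the whole right side. Since $(k-t)(k-t-1)=2c$, we obtain
$$
\begin{aligned}
0\le\sum_{v\in R}(d_v-t)(d_v-t-1)
&\le m(m-1)-2t(k+1)m+t(t+1)n\\
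&=c(c+1)-2t(c+1)+t(k-t)(k-t-1)\\
&=c(c+1)-2t.
\end{aligned}
$$
The last expression is negative, a contradiction, unless $h=3$ and $k\in\{2,3\}$.

- If $k=2$, then $n=4$ and $m=2$. The two chosen vertices have total degree at least $6$, so they share two neighbours, a contradiction.
- If $k=3$, then $n=10$, $m=5$ and $t=1$, and the inequality forces $d_v\in\{1,2\}$. As $\sum d_v\ge20$, every $d_v$ equals $2$. An unchosen left vertex shares at most one neighbour with each of the five chosen ones, so its degree is at most $\lfloor5/2\rfloor=2$. There are then at most $30<kn+m$ edges, a contradiction.

For equality, take the incidence graph of a projective plane of order $k$, using a triangle when $k=1$. A triangle of the plane gives an induced hexagon in this graph. Delete $2h$ consecutive vertices of the hexagon. They span $0,1,3,6$ edges for $h=0,1,2,3$, so the number of remaining edges is
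$$(k+1)(k^2+k+1-2h)+\binom{h+1}{2}=k^3+2kt+c.\qquad\blacksquare$$

The two general Ramsey bounds now follow as in [1].

- For $k\ge5$ and $n=k^2+k-2$, Theorem 2 gives $n^2-kz(n)\ge(k-1)(k-4)>0$. Hence $b_k(2)\le k^2+k-2$.
- For a prime power $k$, take two copies of $\mathbb F_k^2$ and give the edge from $(a,b)$ to $(x,y)$ the colour $ax-b-y$. In each colour, the neighbourhoods of the left vertices are distinct lines, which meet at most once. Hence $b_k(2)\ge k^2+1$.

## References

These are cited for credit only. No proof above depends on them.

1. J. Dybizbański, T. Dzido and S. Radziszowski, *On some Zarankiewicz numbers and bipartite Ramsey numbers for quadrilateral*, arXiv, March 2013.
2. T. Kővári, V. T. Sós and P. Turán, *On a problem of K. Zarankiewicz*, Colloq. Math. 3 (1954), 50–57.
3. S. Fenner, W. Gasarch, C. Glover and S. Purewal, *Rectangle free coloring of grids*, arXiv:1005.3750.
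4. B. Steinbach and C. Posthoff, *Extremely complex 4-colored rectangle-free grids: solution of open multiple-valued problems*, Proc. 42nd IEEE ISMVL (2012), 37–44.
5. Z. Liu, L. Chew and M. J. H. Heule, *Avoiding monochromatic rectangles using shift patterns*, Proc. Symposium on Combinatorial Search (2021).
6. P. Erdős and P. Turán, *On a problem of Sidon in additive number theory, and on some related problems*, J. London Math. Soc. 16 (1941), 212–215.
7. S. Roman, *A problem of Zarankiewicz*, J. Combin. Theory Ser. A 18 (1975), 187–198.
8. G. Damásdi, T. Héger and T. Szőnyi, *The Zarankiewicz problem, cages, and geometries*, Ann. Univ. Sci. Budapest. Eötvös Sect. Math. 56 (2013), 3–37.
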